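# On the stability and instability of the coerced acceptance probability algorithm in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk Metropolis algorithm whose proposal scale is tuned by stochastic approximation to a prescribed acceptance rate, with no projection or truncation. We first prove that the scale converges and that the strong law of large numbers holds, in any dimension and for any prescribed rate, under a Lyapunov condition on the gradient of the log-density and a mild growth bound. The conditions allow nonsmooth potentials, polynomial tails of high order, and straight or curved ridges on which no fixed-scale kernel is geometrically ergodic. We then show that the algorithm is not valid in general. For a smooth two-dimensional funnel, namely a normal–gamma distribution with its scale on the logarithmic axis, the strong law fails with probability one, from every initial condition, for stepsizes that satisfy the Robbins–Monro conditions. Both results rest on two estimates that are uniform in the proposal scale.

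## 1. Introduction: Tuning a Metropolis chain by its acceptance rate

A Monte Carlo method that adjusts its transition probability while it runs is a controlled Markov chain. Acceptance rate tuning [2, 5] is among the most common examples. Let $\pi\propto e^{-U}$ be a probability density on $\mathbb R^d$ and put $\alpha(x,y):=1\wedge e^{U(x)-U(y)}$. Let $q_\theta$ be the density of $e^\theta\xi$, where $\xi\sim\mathcal N(0,I_d)$, and let $P_\theta$ be the random walk Metropolis kernel with increment density $q_\theta$. Fix $\alpha_*\in(0,1)$, an initial condition $(\theta_0,X_0)\in\mathbb R\times\mathbb R^d$, and stepsizes $\gamma_i:=\gamma_1i^{-\rho}$ with $\gamma_1>0$ and $\rho\in(0,1]$. Write $\sigma_i:=e^{\theta_i}$.

> **Algorithm 1.** Coerced acceptance probability algorithm, iteration $i+1$
>
> - Draw $\xi_{i+1}\sim\mathcal N(0,I_d)$. Set $Y_{i+1}=X_i+\sigma_i\xi_{i+1}$ and $\alpha_{i+1}=\alpha(X_i,Y_{i+1})$.
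> - Set $X_{i+1}=Y_{i+1}$ with probability $\alpha_{i+1}$, and $X_{i+1}=X_i$ otherwise.
> - Set $\theta_{i+1}=\theta_i+\gamma_{i+1}(\alpha_{i+1}-\alpha_*)$.

The question is whether $\{\theta_i,X_i\}$ is stable and whether averages along $\{X_i\}$ converge to integrals against $\pi$. The ergodicity of $P_\theta$ vanishes as $\theta\to\pm\infty$, so neither property can be established separately from the other. General convergence theorems therefore restrict the parameter or assume a form of stability [4, 8, 12, 14].

For the unmodified algorithm, Andrieu, Tadić and Vihola [3] prove recurrence when $d=1$ and $\alpha_*<1/2$, for targets with regular tails. Vihola [19] proves a strong law in $\mathbb R^d$ for targets that have a compact support with a smooth boundary, or superexponential tails with smooth contours; see [17] for the related adaptive Metropolis algorithm. Conditions of this kind exclude thin ridges, which cannot occur when $d=1$ but are common in applications.

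The following example shows that such geometry can be fatal. Let $0<b<1$, let $s^2$ have the Gamma$(b/2,1)$ distribution, and let $z\mid s\sim\mathcal N(0,s^2)$. This is the normal–gamma distribution [9]. In the coordinates $(v,z)=(\log s,z)$ it is a funnel of the kind considered by Neal [13], with potential

$$U(v,z)=\tfrac12z^2e^{-2v}+(1-b)v+e^{2v}.\tag{1.1}$$

At time $n$ the chain jumps to a part of the neck of width $\gamma_n$ at a rate of about $\gamma_n^{1+b}$. It is then rejected for so long that $\sigma_i$ shrinks to the width of the neck. The acceptance rate recovers, but $v$ now needs about $\gamma_n^{-2}$ iterations to move, which is much more than $n$ when $\rho>1/2$. This suggests that the usual conditions $\sum\gamma_i=\infty$ and $\sum\gamma_i^2<\infty$ are not sufficient, and we prove that they are not.

Section 2 gives the two estimates used throughout. Lemma 1 bounds the growth of $U(X_i)$ for an arbitrary target, and Lemma 2 is a drift identity valid for every $\theta$.

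In Section 3 we combine these estimates into a compound Lyapunov function, in the spirit of [3], and obtain recurrence (Theorem 1). No drift condition is imposed on the individual kernels $P_\theta$. Section 4 contains the main positive result, Theorem 2, which gives the convergence of $\theta_i$, the strong law, and convergence in total variation.

Section 5 turns to examples. We check the assumptions for log-concave, heavy-tailed and ridge-shaped targets. We then prove the main negative result, Theorem 3: for (1.1) the strong law fails almost surely whenever $1/2<\rho<1/(1+b)$.

## 2. Two estimates that hold at every scale

Let $\{\mathcal F_i\}$ be the natural filtration of Algorithm 1, and put

$$\Gamma_{n,m}:=\sum_{i=n+1}^m\gamma_i,\qquad a_\theta(x):=\mathbb E\,\alpha(x,x+e^\theta\xi),\qquad \alpha_0:=\alpha_*\wedge(1-\alpha_*).$$

The letters $c$ and $C$ denote positive constants whose values may change. They may depend on the target unless we say otherwise.

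For a fixed kernel, a bound on the density of $X_i$ relative to $\pi$ propagates in time. The first lemma extends this familiar fact to the joint process.

**Lemma 1.** *Let $U$ be any finite measurable function. There is $C=C(d,\gamma_1)$ such that for all $0\le n<m$,*

$$\mathbb P\big(U(X_m)>U(X_n)+7d(\Gamma_{n,m}+\log m)\,\big|\,\mathcal F_n\big)\le Cm^{-3}.$$

*Consequently, almost surely, for all sufficiently large $m$ and all $n<m$,*

$$U(X_m)\le U(X_n)+7d(\Gamma_{n,m}+\log m).\tag{2.1}$$

*Proof.* We work conditionally on $\mathcal F_n$. Let $\eta$ be uniform on $[0,\gamma_m]$ and independent of the process. Put $\vartheta_i:=\theta_i+\eta$ and $\mu(dx,d\vartheta):=e^{-U(x)}dx\,d\vartheta$.

Let $n\le i<m$, $\gamma:=\gamma_{i+1}$ and $G\in\mathcal F_i$. Suppose that the law of $(X_i,\vartheta_i)$ restricted to $G$ is at most $A\mu$. The function $\bar q_\vartheta:=\sup_{|s|\le2\gamma}q_{\vartheta+s}$ is even and has integral at most $e^{4d\gamma}$. Moreover $q_{\theta_i}\le\bar q_{\vartheta_{i+1}}$ whatever the proposal. Thus, for $g\ge0$ and with $\vartheta':=\vartheta+\gamma(\alpha(x,y)-\alpha_*)$,

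$$\mathbb E[g(X_{i+1},\vartheta_{i+1});G]\le A\iiint e^{-U(x)}\bar q_{\vartheta'}(y-x)\big[\alpha(x,y)g(y,\vartheta')+(1-\alpha(x,y))g(x,\vartheta')\big]\,d\vartheta\,dx\,dy.$$

For fixed $(x,y)$ the map $\vartheta\mapsto\vartheta'$ is a translation, and $e^{-U(x)}\alpha(x,y)$ is symmetric in $(x,y)$. The right-hand side is therefore at most $Ae^{4d\gamma}\mu(g)$.

Write $\Gamma:=\Gamma_{n,m}$ and $t:=7d(\Gamma+\log m)$. Let $G_j$ be the event that the first acceptance after time $n$ occurs at time $j\le m$. On $G_j$, the law of $(X_j,\vartheta_j)$ is at most $\sigma_n^{-d}e^{d\Gamma}e^{U(X_n)}\gamma_m^{-1}\mu$. By the previous paragraph the same bound holds at time $m$, with an extra factor $e^{4d\Gamma}$.

Now $\vartheta_m$ lies in a fixed interval of length $3\Gamma$. Unless $\max_{n<i\le m}|\xi_i|>m$, which has probability at most $Cm^{-3}$, we also have $|X_m-X_n|\le\sigma_ne^\Gamma m^2$. Integrating the bound over this region intersected with $\{U>U(X_n)+t\}$, and summing over $j$, gives

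$$Cm^{2d+1}\gamma_m^{-1}\Gamma e^{6d\Gamma-t}\le Cm^{-3}.$$

The last assertion follows from the Borel–Cantelli lemma. ∎

The second lemma is an application of Gaussian integration by parts [18]. It involves no Taylor expansion of $U$, which is why $\sigma$ need not be small.

**Lemma 2.** *Let $U$ be locally Lipschitz and let $x$ be such that $|\nabla_y\alpha(x,y)|\le Ce^{C|y|}$ for almost every $y$. Let $\Phi\in C^2(\mathbb R^d)$ satisfy $\|\nabla^2\Phi\|\le1$ in operator norm. Then for every $\theta$, with $\sigma=e^\theta$ and $Y=x+\sigma\xi$,*

$$\Big|P_\theta\Phi(x)-\Phi(x)+\sigma^2\,\mathbb E\big[\alpha(x,Y)\langle\nabla\Phi,\nabla U\rangle(Y);\,U(Y)>U(x)\big]\Big|\le\sigma^2\,\mathbb E\big[(d+\tfrac12|\xi|^2)\alpha(x,Y)\big].$$

*Proof.* Let $f:=\alpha(x,\cdot)$, so that $P_\theta\Phi(x)-\Phi(x)=\mathbb E[(\Phi(Y)-\Phi(x))f(Y)]$. Expanding $\Phi$ around $Y$ gives

$$|\Phi(Y)-\Phi(x)-\sigma\langle\xi,\nabla\Phi(Y)\rangle|\le\tfrac12\sigma^2|\xi|^2.$$

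Integration by parts gives

$$\mathbb E[\langle\xi,\nabla\Phi(Y)\rangle f(Y)]=\sigma\,\mathbb E[(f\Delta\Phi+\langle\nabla\Phi,\nabla f\rangle)(Y)].$$

Finally, $|\Delta\Phi|\le d$, and $\nabla f=-f\,\nabla U\,\mathbb I\{U>U(x)\}$ almost everywhere. ∎

## 3. A compound Lyapunov function and recurrence

The assumptions involve two parameters, $\delta>0$ and $\kappa\in[0,1)$. They become stronger as $\delta$ decreases.

**(A1)** $U\ge1$ is locally Lipschitz, and $|x|+|\nabla U(x)|\le Ce^{\delta U(x)}$ for almost every $x$.

**(A2)** There exist $E_0<\infty$ and a $C^2$ function $\Phi\ge0$, with compact sublevel sets and $\|\nabla^2\Phi\|\le1$, such that

$$\langle\nabla\Phi,\nabla U\rangle\ge\delta^{-1}U^\kappa\qquad\text{almost everywhere on }\{U>E_0\}.$$

**(A3)** $(1-\kappa)/(2-\kappa)\le\rho\le1$.

**Remark 1.**

1. The condition $U\ge1$ is a normalization. Under (A1), $e^{-sU}$ is integrable for $s>d\delta$.
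2. Assumption (A2) is a Lyapunov condition of the kind used for the Langevin diffusion. It says nothing about the curvature of the contours of $\pi$.
3. The choice $\kappa=0$ allows all $\rho\in[1/2,1]$. If $\langle\nabla\Phi,\nabla U\rangle\ge cU$ for large $U$, then (A2) holds for all $\delta$ and $\kappa$, and every $\rho\in(0,1]$ is allowed.

**Theorem 1.** *Assume (A1)–(A3) and $\rho<1$. If $\delta$ is smaller than a positive constant depending only on $d,\alpha_*,\gamma_1,\rho,\kappa$, then there is $E_1<\infty$ such that, almost surely, $U(X_n)\le E_1$ infinitely often.*

*Proof.* In this proof the constants $A,B,R,R_1,C_1,C_2,c$ depend only on $d,\alpha_*,\gamma_1,\rho,\kappa$. Let $V:=U^{1-\kappa}$. By (2.1), $U(X_n)\le8d\gamma_1n^{1-\rho}/(1-\rho)$ eventually. By (A3) there is therefore a constant $B$ such that, almost surely,

$$\gamma_{n+1}V(X_n)\le B\qquad\text{for all large }n.\tag{3.1}$$

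Put $C_1:=2d+3B+3$ and $A:=(C_1+1)/\alpha_*$, and define

$$W_n:=\Phi(X_n)+\sigma_n^2V(X_n)+A\sigma_n^2/\gamma_{n+1}.$$

*The one-step drift.* Let $n$ be large, and suppose that $x=X_n$ satisfies $U(x)>E_0$ and $\gamma_{n+1}V(x)\le B$. With $\sigma=\sigma_n$ and $Y=x+\sigma\xi$, set

$$a:=a_{\theta_n}(x),\qquad u_n:=\mathbb E[\alpha(x,Y);U(Y)>U(x)],\qquad D:=\mathbb E(V(x)-V(Y))_+.$$

We treat the three terms of $W_n$ in turn.

By Lemma 2 and (A2), the drift of $\Phi$ is at most $\sigma^2(2d-\delta^{-1}U(x)^\kappa u_n)$.

Downhill proposals are always accepted, and $te^{-t}\le1$. Hence $P_{\theta_n}V(x)\le V(x)+1-D$. Since $\sigma_{n+1}^2\le(1+3\gamma_{n+1})\sigma^2$, the drift of $\sigma_n^2V(X_n)$ is at most $\sigma^2(2+3B-D)$.

Since $\gamma_{n+2}^{-1}-\gamma_{n+1}^{-1}\to0$, we have, uniformly in the state,

$$\mathbb E\big[\sigma_{n+1}^2/\gamma_{n+2}\mid\mathcal F_n\big]-\sigma_n^2/\gamma_{n+1}=\sigma_n^2\big[2(a_{\theta_n}(X_n)-\alpha_*)+o(1)\big].\tag{3.2}$$

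Adding the three bounds gives

$$\mathbb E[W_{n+1}-W_n\mid\mathcal F_n]\le\sigma^2\big[C_1+2A(a-\alpha_*)-D-\delta^{-1}U(x)^\kappa u_n\big].\tag{3.3}$$

*Negative drift in one or two steps.* Put $C_2:=C_1+2A$ and $R:=6(C_2+1)/\alpha_*$. Let

$$S:=\{y:V(x)-R<V(y)\le V(x)\}.$$

Choose $E_1$ so large that $U(x)>E_1$ implies $U\ge U(x)/2>E_0$ on $S$, and assume that $U(x)>E_1$. Since $a=u_n+\mathbb P(U(Y)\le U(x))$, at least one of the following holds:

- (a) $a\le\alpha_*/2$;
- (b) $u_n\ge\alpha_*/6$;
- (c) $\mathbb P(V(Y)\le V(x)-R)\ge\alpha_*/6$;
- (d) $\mathbb P(Y\in S)\ge\alpha_*/6$.

In cases (a)–(c), the right-hand side of (3.3) is at most $-\sigma^2$, provided that $\delta$ is small.

In case (d) we show that the next step is likely to be an accepted uphill move. Choose $R_1$ with $\mathbb P(|\xi|>R_1)\le\alpha_*/12$. Then $S':=S\cap\{|y-x|\le R_1\sigma\}$ has Lebesgue measure at least $c\sigma^d$.

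By concavity, $U(S)$ is covered by at most $1+RU(x)^\kappa/(1-\kappa)$ intervals of unit length. The level sets of $U$ above $E_0$ are null, because $\nabla U\neq0$ almost everywhere there. By the Cauchy–Schwarz inequality and symmetry,

$$\mathrm{Leb}\{(y,y')\in S'\times S':0<U(y')-U(y)\le1\}\ge c\sigma^{2d}U(x)^{-\kappa}.$$

For such a pair, the move $x\to y$ is accepted with probability one and the move $y\to y'$ with probability at least $e^{-1}$. Both proposal densities are at least $c\sigma^{-d}$. Hence

$$\mathbb E[\mathbb I\{X_{n+1}\in S\}\,u_{n+1}\mid\mathcal F_n]\ge cU(x)^{-\kappa}.$$

On $\{X_{n+1}\in S\}$, inequality (3.3) applies again at time $n+1$, and $\sigma^2/2\le\sigma_{n+1}^2\le2\sigma^2$. Let $n^+:=n+2$ on this event and $n^+:=n+1$ otherwise. Then, for small $\delta$,

$$\mathbb E[W_{n^+}-W_n\mid\mathcal F_n]\le\sigma^2(3C_2-c\delta^{-1})\le-\sigma^2.$$

If one of (a)–(c) holds, we put $n^+:=n+1$.

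*Conclusion.* Fix a large $n_0$ and put $n_{j+1}:=n_j^+$. Stop at the first $j$ for which $U(X_{n_j})\le E_1$ or $\gamma_{n_j+1}V(X_{n_j})>B$. Up to that time, $W_{n_j}+\sum_{l<j}\sigma_{n_l}^2$ is a nonnegative supermartingale.

On the event that we never stop, it follows that $\sum_n\sigma_n^2<\infty$ and $\sup_j\Phi(X_{n_j})<\infty$. Then $\sigma_n\xi_{n+1}\to0$ and $\{X_n\}$ is bounded, so $\alpha_n\to1$ by continuity of $U$. This forces $\theta_n\to+\infty$, contradicting $\sigma_n\to0$. We therefore stop almost surely. Since $n_0$ is arbitrary, (3.1) completes the proof. ∎

## 4. From recurrence to convergence

The mean field of the recursion is $h(\theta):=\pi(a_\theta)-\alpha_*$. We have

$$\pi(a_\theta)=\int q_\theta(z)\Big[\int\pi(x)\wedge\pi(x+z)\,dx\Big]dz.$$

The bracket is bounded and continuous in $z$, equals one at the origin, and vanishes at infinity. Thus $h$ is real analytic, with $h(-\infty)=1-\alpha_*$ and $h(+\infty)=-\alpha_*$. In particular, its set of zeros is finite and nonempty.

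**Theorem 2.** *There is $\delta_0>0$, depending only on $d,\alpha_*,\gamma_1,\rho,\kappa$, with the following property. If (A1)–(A3) hold with $\delta\le\delta_0$, then for every initial condition:*

1. *$\theta_n$ converges almost surely to a zero of $h$;*
2. *for every measurable $f$ with $|f|\le Ce^{\delta U}$, almost surely $n^{-1}\sum_{i=1}^nf(X_i)\to\pi(f)$;*
3. *the law of $X_n$ converges to $\pi$ in total variation.*

The proof uses two lemmas, which are proved in Appendix A. They show that the chain mixes faster than it adapts as long as $U(X_n)=O(\log n)$. Put $\varepsilon:=\rho/(100d)$ and $\ell_n:=\lceil n^{\rho/4}\rceil^2$.

**Lemma 3.** *Let $K\ge1$ and assume (A1) and (A2) with $(4K+12)\delta<\varepsilon$. For all large $n$, if $|\theta|\le\varepsilon\log n$, $U(x)\le K\log n$ and $j\ge n^{\rho/8}$, then $\|P_\theta^j(x,\cdot)-\pi\|_{\rm TV}\le1/n$.*

**Lemma 4.** *Let $K\ge1$ and assume (A1) and (A2) with $(4K+32d+12)\delta<\varepsilon$. Let $|f|\le Ce^{\delta U}$. Almost surely, as $n\to\infty$ along the indices with $U(X_n)\le K\log n$,*

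$$\theta_{n+\ell_n}-\theta_n=\Gamma_{n,n+\ell_n}\,[h(\theta_n)+o(1)].\tag{4.1}$$

*Along those indices for which in addition $|\theta_n|\le\varepsilon\log n$,*

$$\ell_n^{-1}\sum_{i=n}^{n+\ell_n-1}f(X_i)\to\pi(f).\tag{4.2}$$

*Proof of Theorem 2.* Let $K:=1+7d(1+\gamma_1+9/\alpha_0)$. Choose $\delta_0$ so that Lemma 4 applies with this $K$ and, when $\rho<1$, so that Theorem 1 applies. Fix $M$ such that $-\operatorname{sgn}(\theta)h(\theta)\ge3\alpha_0/4$ for $|\theta|\ge M$. We first show that, almost surely,

$$U(X_m)\le K\log m\qquad\text{for all large }m.\tag{4.3}$$

For $\rho=1$ this follows from (2.1) with $n=0$.

Let $\rho<1$, and call $n$ an *anchor* if $U(X_n)\le\log n$. By Theorem 1 there are infinitely many anchors. We claim that every sufficiently large anchor $n$ is followed by an anchor $n'>n$ with $\Gamma_{n,n'}\le(9/\alpha_0)\log n$. Together with (2.1), this gives (4.3). There are three cases.

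(a) Suppose that $\theta_n\le-4\log n$. Almost surely $|\xi_{n+1}|\le\log n$ for large $n$. By (A1), $|U(X_{n+1})-U(X_n)|\le n^{-2}$, so $n+1$ is an anchor.

(b) Suppose that $\theta_n\ge4\log n$. The inequality $1\wedge t\le t^{2d\delta}$ and (A1) give

$$a_\theta(x)\le Ce^{-d\theta+2d\delta U(x)}.\tag{4.4}$$

Hence the acceptance probability at time $n$ is at most $Cn^{-3}$. By the Borel–Cantelli lemma, a move is accepted at only finitely many such anchors. At all the others, $n+1$ is an anchor.

(c) Suppose that $|\theta_n|<4\log n$. Divide the times after $n$ into consecutive blocks, the block starting at $m$ having length $\ell_m$. Note that $\Gamma_{m,m+\ell_m}\to0$. As long as $\Gamma_{n,m}\le(9/\alpha_0)\log n$, (2.1) gives $U(X_m)\le K\log m$, so Lemma 4 applies to these blocks.

By (4.1), $|\theta_m|$ decreases by at least $\alpha_0\Gamma_{m,m+\ell_m}/2$ over each block that starts with $|\theta_m|\ge M$. Some block therefore starts at a time $m$ with $|\theta_m|<M$ and $\Gamma_{n,m}\le(8/\alpha_0)\log n+o(1)$. Apply (4.2) to the indicator of a sublevel set of $U$ with positive mass. It shows that this block contains an anchor larger than $n$. This proves the claim, and hence (4.3).

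By (4.3), relation (4.1) holds for all large $n$. Since $\sum\gamma_i=\infty$, the sequence $\{\theta_n\}$ is bounded. It also cannot cross a compact interval free of zeros of $h$ infinitely often in both directions. It therefore converges, and by (4.1) its limit is a zero of $h$. This proves (1).

Now (4.2) holds for all large $n$, and (2) follows by summing over consecutive blocks. The last, incomplete block contributes $O(\ell_nn^{K\delta-1})=o(1)$ to the average.

For (3), let $k:=\lceil n^{\rho/4}\rceil$. With probability tending to one, the state at time $n-k$ satisfies the conditions of Lemma 3. We have $\|q_\theta-q_{\theta'}\|_{L^1}\le C|\theta-\theta'|$. As in [14], the next $k$ steps can therefore be coupled with the chain of kernel $P_{\theta_{n-k}}$, with failure probability $O(k^2\gamma_n)=o(1)$. Lemma 3 concludes the proof. ∎

## 5. Examples: Ridges, heavy tails and funnels

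### 5.1. Targets for which the algorithm converges

In each example $U$ is understood up to an additive constant. In the first four, (A1) and (A2) hold for every $\delta>0$. Theorem 2 then applies for every $\alpha_*\in(0,1)$ and covers all test functions of polynomial growth.

1. *Log-concave targets.* Let $U$ be convex, with a gradient of at most polynomial growth. Take $\Phi=|x|^2/2$. Then $\langle\nabla\Phi,\nabla U\rangle\ge U-U(0)$, so every $\rho\in(0,1]$ is allowed. This includes logistic regression with a Gaussian or Laplace prior.

2. *Dissipative and smooth potentials.* Suppose that $\langle x,\nabla U(x)\rangle\to\infty$ and that $\nabla U$ grows at most polynomially. Take $\Phi=|x|^2/2$ and $\kappa=0$. This includes finite Gaussian mixtures and Weibull-type tails. If instead $U\in C^2$ is coercive, $\nabla^2U$ is bounded and $|\nabla U|\to\infty$, take $\kappa=0$ and $\Phi$ proportional to $U$.

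3. *Straight ridges.* For $U=x_1^2+x_1^2x_2^2+x_2^2$, the choice $\Phi=|x|^2/2$ gives $\langle\nabla\Phi,\nabla U\rangle\ge2U$.

4. *Curved ridges.* For the banana-shaped potential $U=\frac12x_1^2+\frac12(x_2-\beta x_1^2)^2$ with $\beta\ne0$ (see [10]), take $\Phi=\frac14x_1^2+\frac12x_2^2$. Then
$$\langle\nabla\Phi,\nabla U\rangle=\tfrac12x_1^2+(x_2-\beta x_1^2)^2\ge U.$$

5. *Polynomial tails.* For Student's distribution with $\nu$ degrees of freedom, take $\Phi=|x|^2/2$ and $\kappa=0$. Then (A1) and (A2) hold whenever $\delta>1/(\nu+d)$. Theorem 2 therefore applies for $\rho\ge1/2$ once $\nu$ is large enough.

In examples 3 and 4, $a_\theta(x)$ tends to zero along the ridge for each $\theta$. No $P_\theta$ is then geometrically ergodic [15], so these targets are beyond the reach of arguments based on geometric drift conditions.

### 5.2. Failure on a funnel

Known counterexamples to the validity of diminishing adaptation, such as those in [6], use adaptation rules constructed for the purpose. The following result concerns Algorithm 1 as it stands. The target has a positive, real analytic density, and each $P_\theta$ satisfies the strong law from every starting point.

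**Theorem 3.** *Let $U$ be given by (1.1) with $0<b<1$. Let $\alpha_*\in(0,1)$, $\gamma_1>0$ and $1/2<\rho<1/(1+b)$. Then for every initial condition, almost surely, every compact set $\mathsf K\subset\mathbb R^2$ satisfies*

$$\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\mathbb I\{X_i\in\mathsf K\}\le1-\frac{\alpha_0}4.$$

*In particular, the strong law fails almost surely for the indicator of any compact set with $\pi(\mathsf K)>1-\alpha_0/4$.*

Every exponent $\rho\in(1/2,1)$ thus fails for some $b$. For example, $\rho=2/3$ fails for all $b<1/2$.

Write $X_i=(v_i,z_i)$. For large $n$ define

$$\Lambda:=(\log n)^{1/3},\qquad w:=e^{-L}:=\gamma_ne^{-\Lambda},\qquad \mathsf B_n:=\{(v,z):-L-1\le v\le-L,\ |z|\le e^v\}.$$

The next two lemmas describe the entrance into the neck and the time spent there. They are proved in Appendix B, under the assumptions of Theorem 3. In both, $\mathsf K$ is a fixed compact set, $M>0$ is fixed, and the terms $o(1)$ are uniform in the state.

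**Lemma 5.** *Suppose that $X_n\in\mathsf K$ and $|\theta_n|\le M$. With conditional probability at least $\gamma_n^{1+b}n^{-o(1)}$, the chain enters $\mathsf B_n$ at a time $n'\le n+1/\gamma_n$, without visiting $\mathsf K$ at the times $n+1,\dots,n'$.*

**Lemma 6.** *Suppose that $n\le n'\le2n$, $X_{n'}\in\mathsf B_n$ and $|\theta_{n'}|\le M+1$. With conditional probability $1-o(1)$, we have $v_i\le-L+2$ for all $n'\le i\le n^{1/2+\rho}$.*

*Proof of Theorem 3.* It suffices to consider a single $\mathsf K$. Uniformly on $\mathsf K$, $a_\theta\to1$ as $\theta\to-\infty$ and $a_\theta\to0$ as $\theta\to+\infty$. Choose $M\ge\gamma_1$ such that

$$-\operatorname{sgn}(\theta)(a_\theta(x)-\alpha_*)\ge\alpha_0/2\qquad\text{for }x\in\mathsf K,\ |\theta|>M.$$

Call $i$ *good* if $X_i\in\mathsf K$ and $|\theta_i|\le M$. Let $\mathcal A$ be the event that the limit inferior in the theorem exceeds $1-\alpha_0/4$.

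The drift of $|\theta_i|$ is at most $-\alpha_0\gamma_{i+1}/2$ when $X_i\in\mathsf K$ and $i$ is not good. It is at most $\gamma_{i+1}$ in all cases. The martingale part converges, since $\sum\gamma_i^2<\infty$. As $|\theta_n|\ge0$, we obtain almost surely

$$\liminf_{n\to\infty}\frac1{\Gamma_{0,n}}\sum_{i<n}\gamma_{i+1}\,\mathbb I\{i\text{ is good or }X_i\notin\mathsf K\}\ge\frac{\alpha_0}{2+\alpha_0}\ge\frac{\alpha_0}3.$$

On $\mathcal A$, summation by parts shows that the indices with $X_i\notin\mathsf K$ contribute at most $\alpha_0/4+o(1)$ to this average. Hence the good indices contribute at least $\alpha_0/12-o(1)$. Choose $\beta>0$ with $\rho(1+b)+\beta<1$. On $\mathcal A$, for large $n$,

$$\sum_{i<n,\ i\text{ good}}\gamma_i^{1+b}i^{-\beta}\ge c\gamma_n^bn^{-\beta}\Gamma_{0,n}\to\infty.\tag{5.1}$$

Let $n_1<n_2<\cdots$ be the good times. Let $A_j$ be the event that $n_j<\infty$ and that $X_i\notin\mathsf K$ for $n_j<i\le n_j^{1/2+\rho}$. Then $A_j\in\mathcal F_{n_{j+1}}$. By Lemmas 5 and 6,

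$$\mathbb P(A_j\mid\mathcal F_{n_j})\ge\gamma_{n_j}^{1+b}n_j^{-\beta}\qquad\text{when }n_j\text{ is large and finite}.$$

By (5.1) and the conditional Borel–Cantelli lemma, infinitely many $A_j$ occur almost surely on $\mathcal A$. Since $\rho>1/2$, this makes the limit inferior in the theorem equal to zero. Hence $\mathbb P(\mathcal A)=0$. ∎

**Remark 2.** We do not prove that the threshold $\rho=1/(1+b)$ is sharp, and we have not optimized $\delta_0$. Theorem 2 uses Gaussian increments and a positive density. It does not cover the constant stepsizes of [3] or the compactly supported targets of [19].

## Appendix A: Proofs from Section 4

*Proof of Lemma 3.* We derive a weak Poincaré inequality [1, 16] from a path argument of the type used in [11]. Let $K':=4K+12$, $\Omega:=\{U<K'\log n\}$ and $r:=n^{-2\varepsilon}$. Write $\sigma=e^\theta\in[n^{-\varepsilon},n^\varepsilon]$.

For large $n$, (A1) gives $|x|+|\nabla U|\le n^\varepsilon$ almost everywhere on $\{U<K'\log n+2\}$. It also gives $\pi(\Omega^c)\le Cn^{-K'/2}$.

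Tile $\mathbb R^d$ by cubes of side $r$, and keep the $N\le Cn^{3\varepsilon d}$ cubes that meet $\Omega$. The oscillation of $U$ on two touching cubes is at most one. The Dirichlet form of $P_\theta$ is

$$\mathcal E(g)=\tfrac12\iint(g(x)-g(y))^2q_\theta(y-x)\,[\pi(x)\wedge\pi(y)]\,dx\,dy.$$

Hence, for equal or touching cubes $Q$ and $Q'$,

$$\sup_Q\pi\cdot\int_Q\int_{Q'}(g(x)-g(y))^2\,dy\,dx\le C\sigma^d\mathcal E(g).\tag{A.1}$$

By (A2) and Fubini's theorem, for almost every $x$ the flow of $-\nabla\Phi$ started at $x$ decreases $U$ at rate at least one until it reaches $\{U\le E_0\}$. Continue from there along a straight line to the origin. For almost every $x\in\Omega$, this gives a path in $\Omega$ on which $U\le U(x)+C$.

Each cube $Q$ is therefore joined to a fixed cube $Q_0\ni0$ by a chain of at most $N$ touching cubes, on which $\pi\ge c\sup_Q\pi$. Let $\bar g$ be the Lebesgue average of $g$ over $Q_0$. The Cauchy–Schwarz inequality and (A.1) give

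$$\int_Q(g-\bar g)^2\,d\pi\le CN^2(\sigma/r)^d\mathcal E(g).$$

Summing over $Q$, we obtain for $0\le g\le1$

$$\operatorname{Var}_\pi(g)\le Cn^{12\varepsilon d}\mathcal E(g)+Cn^{-K'/2}.$$

The operator $P_\theta$ is positive on $L^2(\pi)$ (compare [7]). Indeed, the Gaussian kernel is positive definite, and $\pi(x)\wedge\pi(y)=\int_0^\infty\mathbb I\{\pi(x)>t\}\mathbb I\{\pi(y)>t\}\,dt$. It follows that $\operatorname{Var}_\pi(P_\theta g)\le\operatorname{Var}_\pi(g)-\mathcal E(g)$. Iterating,

$$\operatorname{Var}_\pi(P_\theta^jg)\le\exp(-cjn^{-12\varepsilon d})+Cn^{-K'/2}.\tag{A.2}$$

Now let $U(x)\le K\log n$ and $j\ge n^{\rho/8}$, and note that $12\varepsilon d<\rho/8$. Proposals into the cube containing $x$ show that $a_\theta(x)\ge cn^{-3\varepsilon d}$. A move is therefore accepted within $j/2$ steps, except with probability $o(n^{-2})$. The law of the first accepted position has density at most

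$$C\sigma^{-d}e^{U(x)}/a_\theta(x)\le Cn^{K+1}$$

with respect to $\pi$. Applying (A.2) to the remaining steps gives

$$|P_\theta^jg(x)-\pi(g)|\le Cn^{K+1-K'/4}+o(n^{-2})=O(n^{-2}).\qquad∎$$

*Proof of Lemma 4.* Let $K_1:=K+8d$ and $k:=\lceil n^{\rho/4}\rceil$. Divide the block $[n,n+\ell_n)$ into $k$ windows of length $k$. Throughout the block, $|\theta_i-\theta_n|\le Cn^{-\rho/2}$. By (2.1), almost surely for large $n$, the bound $U(X_n)\le K\log n$ implies $U(X_i)\le K_1\log n$ throughout the block.

First suppose that $|\theta_n|\le\varepsilon\log n$. Let $g_n(x,y)$ be a deterministic function with $|g_n|\le1$, and put

$$\bar g_n:=\iint g_n(x,y)\pi(x)q_{\theta_n}(y-x)\,dx\,dy.$$

Over one window, the pairs $(X_i,Y_{i+1})$ can be coupled with those of the chain with fixed parameter $\theta_n$, with failure probability $O(kn^{-\rho/2})$. Consider a window that starts in $\{U\le K_1\log n\}$. By Lemma 3 with $K_1$ in place of $K$, the conditional mean of the window average of $g_n(X_i,Y_{i+1})$ is $\bar g_n+O(n^{-\rho/8})$.

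Apply Azuma's inequality to the centred window averages, each multiplied by the indicator that its window starts in this set. A deviation of their mean exceeding $n^{-\rho/16}$ has probability at most $2\exp(-cn^{\rho/8})$. By the Borel–Cantelli lemma, almost surely along the indices under consideration,

$$\ell_n^{-1}\sum_{i=n}^{n+\ell_n-1}g_n(X_i,Y_{i+1})=\bar g_n+O(n^{-\rho/16}).$$

The choice $g_n=\alpha$ gives (4.1), since $\gamma_{n+\ell_n}/\gamma_n\to1$. The choice $g_n=cn^{-K_1\delta}f(x)\mathbb I\{U(x)\le K_1\log n\}$ gives (4.2), since $K_1\delta<\rho/16$ and $f$ is $\pi$-integrable.

It remains to prove (4.1) when $|\theta_n|>\varepsilon\log n$. If $\theta_n<-\varepsilon\log n$, then (A1) and the eventual bound $|\xi_{i+1}|\le\log i$ give $\alpha_{i+1}=1-o(1)$ throughout the block. If $\theta_n>\varepsilon\log n$, then (4.4) gives $a_{\theta_i}(X_i)=o(1)$ throughout the block, and Azuma's inequality shows that the block average of $\alpha_{i+1}$ is $o(1)$. These two conclusions agree with $h(-\infty)=1-\alpha_*$ and $h(+\infty)=-\alpha_*$, respectively. ∎

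## Appendix B: Proofs from Section 5

For $x=(v,z)$ put $H(x):=\frac12z^2e^{-2v}$, and define

$$G(s):=\int_{\mathbb R}1\wedge e^{s-y^2/2}\,dy.$$

We have $G(s)\le C\sqrt{1+s_+}$ for all $s$, and $G(s)\ge c$ for $s\ge-1$. The function $s-\log G(s)$ is nondecreasing, because $e^{-s}G(s)=\int e^{-s}\wedge e^{-y^2/2}\,dy$. We write $\varphi_\sigma$ for the density of $\mathcal N(0,\sigma^2)$.

*Proof of Lemma 5.* For fixed $\theta$, the chain of accepted moves has kernel

$$J(x,dx')=q_\theta(x'-x)\alpha(x,x')\,dx'/a_\theta(x).$$

This kernel is reversible with respect to $\nu(dx):=e^{-U(x)}a_\theta(x)\,dx$. We construct likely paths of $J$ out of the neck, reverse them, and compare the result with the adaptive chain.

*Step 1: the kernel $J$ in the neck.* Let $|\theta|\le M+1$, $\sigma=e^\theta$ and $\lambda:=(\log n)^{1/4}$. Let $x$ belong to

$$\mathcal D:=\{v\le-\Lambda/2,\ H\le(\log n)^2\}.$$

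Write $x'=(v+t,e^{v+t}y)$. In the coordinates $(t,y)$, the density of accepted moves is

$$k(t,y)=\varphi_\sigma(t)\,\varphi_\sigma(e^{v+t}y-z)\,e^{v+t}\Big[1\wedge e^{H(x)-(1-b)t-y^2/2+e^{2v}-e^{2(v+t)}}\Big].$$

Define

$$k_0(t,y):=\varphi_\sigma(t)\,\varphi_\sigma(0)\,e^{v+t}\Big[1\wedge e^{H(x)-(1-b)t-y^2/2}\Big].$$

Call a move *tame* if $|t|\le\lambda$ and $y^2/2\le H(x)+2\lambda$. Then $k\le(1+o(1))k_0$ everywhere, and $k=(1+o(1))k_0$ on tame moves. The total mass of $k_0$ is at least $ce^v$, and its mass on moves that are not tame is at most $Ce^{v-\lambda}$. Therefore

$$a_\theta(x)=(1+o(1))\iint k_0\ge ce^v,\qquad J(x,\text{not tame})\le Ce^{-\lambda}.\tag{B.1}$$

The same estimates show that changing $\theta$ by $o(\lambda^{-2})$ multiplies $a_\theta(x)$ by $1+o(1)$.

The $t$-marginal of $k_0$ is proportional to $\varphi_\sigma(t)e^tG(H(x)-(1-b)t)$. This is $\varphi_\sigma(t)e^{bt}$ times a nondecreasing function of $t$. After normalization it therefore dominates $\mathcal N(b\sigma^2,\sigma^2)$ stochastically. For large $n$ we obtain

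$$\int J(x,dx')\,e^{-b(v'-v)}\le(1+o(1))e^{-b^2\sigma^2/2}\le e^{-c}.\tag{B.2}$$

*Step 2: paths out of the neck.* From now on $J$ and $\nu$ are taken at $\theta=\theta_n$. Let $x_0\in\mathsf B_n$ and

$$\mathsf B':=\{-L+2\Lambda-1\le v\le-L+2\Lambda,\ |z|\le e^v\}.$$

The formula for $k$ gives $J(x_0,\mathsf B')\ge e^{-C\Lambda^2}=n^{-o(1)}$.

From $x_1\in\mathsf B'$, run $J$ until the first index $j$ at which $v>-\Lambda$. Let $N_0:=\lceil C\log n\rceil$ with $C$ large. The path stays in $\mathcal D$ as long as its moves are tame and at most $N_0$ moves have been made. During this time $e^{-bv+cl}$, where $l$ counts the moves, is a supermartingale by (B.2).

Markov's inequality, the maximal inequality and (B.1) now show that the following all hold with probability $1-o(1)$:

- $j\le N_0$;
- all moves after the first are tame;
- $v\ge-L+3\Lambda/2$ at each of $x_1,\dots,x_j$.

Let $\mathcal P$ be the set of paths $(x_0,\dots,x_j)$ obtained in this way. For these paths, $x_j\in\mathcal D$ and the first coordinate of $x_j$ lies in $(-\Lambda,-\Lambda+\lambda]$.

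By (B.1), $\nu(\mathsf B_n)\ge ce^{-(1+b)L}=\gamma_n^{1+b}n^{-o(1)}$. Reversibility gives

$$\sum_j\int_{\mathcal P}\nu(dx_j)J(x_j,dx_{j-1})\cdots J(x_1,dx_0)\ge\gamma_n^{1+b}n^{-o(1)}.\tag{B.3}$$

*Step 3: the adaptive chain.* We bound from below the probability that $X_{n+1}\in dx_j$ and that the subsequent accepted positions lie in $dx_{j-1},\dots,dx_0$. We require in addition that the stay at $x_l$ last at most $\lceil(\log n)/a_{\theta_n}(x_l)\rceil$ iterations, for $1\le l\le j$.

The first move has length at most $C\Lambda$, and $e^{-U(x_j)}\le e^\Lambda$. Its density is therefore at least $e^{-C\Lambda^2}e^{-U(x_j)}$, so its law dominates $n^{-o(1)}\nu(dx_j)$.

By (B.1), $a_{\theta_n}(x_l)\ge c\gamma_ne^{\Lambda/2}$ for $l\ge1$. The total duration is thus at most $C(\log n)^2e^{-\Lambda/2}/\gamma_n\le1/\gamma_n$. Throughout this time,

$$|\theta_i-\theta_n|\le C(\log n)^2e^{-\Lambda/2}=o(\Lambda^{-2}).$$

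All moves have length at most $3\Lambda$. Their proposal densities, and the acceptance probabilities $a_{\theta_i}(x_l)$, are hence $1+o(1)$ times their values at $\theta_n$.

Summing a geometric series over the length of the stay, each transition $x_l\to dx_{l-1}$ has conditional probability at least $(1-o(1))J(x_l,dx_{l-1})$. The product of the $O(\log n)$ factors $1-o(1)$ is $n^{-o(1)}$.

Different values of $j$ give disjoint events, because $x_0$ is the first point of the reversed path in $\mathsf B_n$. For large $n$ none of the points $x_l$ lies in $\mathsf K$. The lemma now follows from (B.3). ∎

*Proof of Lemma 6.* We work conditionally on $\mathcal F_{n'}$. Put $N:=\lceil n^{1/2+\rho}\rceil$ and $\bar\sigma:=e^{M+2}$, and note that $w^2N\to0$. Let $T$ be the first $i\ge n'$ at which $|v_i+L|>2$, $\sigma_i>\bar\sigma$ or $i=N$. Define

$$s_i:=\sigma_i^2\,\mathbb E[(1+|\xi_{i+1}|^2)\alpha_{i+1}\mid\mathcal F_i],\qquad D_i:=\mathbb E[(U(X_i)-U(Y_{i+1}))_+\mid\mathcal F_i].$$

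Let $V(x):=U(x)-(1-b)v\ge0$. For $i<T$,

$$\mathbb E[V(X_{i+1})-V(X_i)\mid\mathcal F_i]\le C-D_i.\tag{B.4}$$

We show that $\sum s_i$ is small, and then that $v_i$ hardly moves.

*Step 1: the scale collapses.* Let $n'':=n'+\lceil C\gamma_n^{-1}\log n\rceil\le3n$, with $C$ so large that $\alpha_*\Gamma_{n',n''}\ge L+M+3$. By Lemma 1 there is $C'$ such that, with probability $1-o(1)$, $U(X_i)\le U(X_{n'})+C'\log n$ for all $n'\le i\le n''$.

Let $T_1$ be the first $i\ge n'$ at which this bound fails, or $\sigma_i\le w(\log n)^2$, or $i=n''\wedge T$. For $i<T_1$ we have $H(X_i)\le C\log n$. Integrating first over the second coordinate of the proposal gives

$$\frac{s_i}{\sigma_i^2}\le\frac C{\sigma_i}\int\varphi_1(t)(1+t^2)\,e^{v_i+\sigma_it}\,G(H(X_i)+1+\sigma_i|t|)\,dt\le\frac{Cw\sqrt{\log n}}{\sigma_i}.$$

It follows that

$$\mathbb E\sum_{n'\le i<T_1}s_i\le Ce^{-\Lambda}(\log n)^{3/2}\to0,\qquad \mathbb E\sum_{n'\le i<T_1}\gamma_{i+1}\alpha_{i+1}\le C(\log n)^{-1/2}\to0.$$

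With probability $1-o(1)$ we therefore have $\theta_{T_1}\le M+2-\alpha_*\Gamma_{n',T_1}$. This implies $\sigma_{T_1}\le\bar\sigma$, and also $\sigma_{T_1}\le w$ if $T_1=n''$.

Let $\Omega_1:=\{\sigma_{T_1}\le w(\log n)^2\}$. We have shown that, with probability $1-o(1)$, either $\Omega_1$ holds or $|v_{T_1}+L|>2$. Put $T':=T$ on $\Omega_1$ and $T':=T_1$ otherwise.

*Step 2: the scale remains small.* We claim that for $i<T$,

$$a_{\theta_i}(X_i)>\alpha_*/2\quad\Longrightarrow\quad D_i\ge c\sigma_i^2/w^2-C.\tag{B.5}$$

Choose $R$ so that $e^{-R}\le\alpha_*/8$ and $\mathbb P(|\mathcal N(0,1)|>R)\le\alpha_*/8$. With probability at least $\alpha_*/4$, the proposal $Y=(v',z')$ then satisfies $|v'-v_i|\le R\sigma_i$ and $U(Y)\le U(X_i)+R$.

Given $v'$, the latter condition has the form $|z'|\le r(v')$. The event $r(v')-\alpha_*\sigma_i/8<|z'|\le r(v')$ has probability at most $\alpha_*/8$. Thus, with probability at least $\alpha_*/8$,

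$$U(Y)\le U(X_i)+R-\tfrac12(\alpha_*\sigma_i/8)^2e^{-2v'}\qquad\text{and}\qquad e^{v'}\le Cw.$$

This proves (B.5).

Let $W_i:=\sigma_i^2/\gamma_{i+1}+Aw^2V(X_i)$, with $A$ a large constant. Apply (3.2) and (B.4), together with (B.5) when $a_{\theta_i}(X_i)>\alpha_*/2$. In both cases we obtain, for $i<T$,

$$\mathbb E[W_{i+1}-W_i\mid\mathcal F_i]\le-\tfrac12\alpha_*\sigma_i^2+Cw^2.$$

By (B.4), $\mathbb EV(X_{T_1})\le Cn$, so that $\mathbb E[W_{T_1};\Omega_1]\le Cw^2N$. Summing the drift inequality gives

$$\mathbb E\sum_{T_1\le i<T'}\sigma_i^2\le Cw^2N\to0.$$

In particular $\mathbb P(\Omega_1,\ \sigma_T>\bar\sigma)\to0$. Since $s_i\le3\sigma_i^2$, Steps 1 and 2 together give

$$\mathbb E\sum_{n'\le i<T'}s_i\to0.\tag{B.6}$$

*Step 3: the depth is frozen.* The integrability condition of Lemma 2 holds for (1.1), because $|\nabla_{x'}\alpha(x,x')|\le C(x)e^{2|v'|}$. Put

$$p_i:=\sigma_i^2\,\mathbb E\big[2H(Y_{i+1})\,\alpha_{i+1};\,U(Y_{i+1})>U(X_i)\,\big|\,\mathcal F_i\big]\ge0.$$

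We have $z\,\partial_zU=2H$. Lemma 2 with $\Phi=z^2/2$ therefore bounds the drift of $z_i^2/2$ by $2s_i-p_i$. Since $z_{n'}^2\le w^2$, (B.6) gives

$$\mathbb E\sum_{n'\le i<T'}p_i\to0.$$

We also have $\partial_vU=-2H+1-b+2e^{2v}$. Lemma 2 with $\Phi=v$ gives, for $i<T$,

$$\big|\mathbb E[v_{i+1}-v_i\mid\mathcal F_i]\big|\le p_i+3s_i+Cw^2,\qquad \mathbb E[(v_{i+1}-v_i)^2\mid\mathcal F_i]\le s_i.$$

By (B.6) and Doob's inequality, $\max_{n'\le i\le T'}|v_i-v_{n'}|\to0$ in probability. As $|v_{n'}+L|\le1$, it follows that $\mathbb P(|v_{T'}+L|>2)\to0$.

Combining the three steps, with probability $1-o(1)$ the event $\Omega_1$ holds, $T=N$, and $|v_i+L|\le2$ for all $n'\le i\le N$. ∎
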